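\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title{On Berge cycles in covering hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \emph{covering} if any two of its vertices lie in a common edge. In this paper, we show that for sufficiently large $n$, every covering hypergraph on $n$ vertices whose edges $e$ all satisfy $|e|(|e|-1)\le n-1$ contains Berge cycles of all lengths from $3$ to $n$. For infinitely many $n$, the largest permitted edge size cannot be increased by one. Lu and Wang conjectured that for $k\ge4$, a covering $k$-uniform hypergraph with $n$ vertices and $m$ edges has Berge cycles of all lengths from $3$ to $\min(m,n)$. We disprove this for every $k\ge5$. For large $k$, we show that the statement holds whenever $n\ge k^2-k+1$, although it can fail for $n=k^2-7k+13$.
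\end{abstract}

\section{Introduction}

A hypergraph $\cH=(V,E)$ consists of a finite set $V$ of vertices and a family $E$ of subsets of $V$, called edges. It is a \emph{$k$-graph} if all edges have exactly $k$ vertices, and a \emph{$[k]$-graph} if they have at most $k$. The \emph{shadow} of $\cH$ is the graph on $V$ formed by the pairs that lie in some edge. When the shadow is complete, $\cH$ is called \emph{covering}. Steiner systems, and in particular finite projective planes, are the covering $k$-graphs in which no pair is covered twice.

A \emph{Berge cycle} of length $s$ consists of distinct vertices $v_1,\dots,v_s$ and distinct edges $e_1,\dots,e_s$ with $v_i,v_{i+1}\in e_i$ for all $i$, indices taken modulo $s$. Berge paths are defined in the same way. A Berge cycle through all vertices is \emph{Hamiltonian}, and an $n$-vertex hypergraph is \emph{Berge-pancyclic} if it has a Berge cycle of each length $3,\dots,n$. Degree conditions for Hamiltonian Berge cycles go back to Bermond, Germa, Heydemann and Sotteau \cite{BGHS}; see \cite{KLZ} for hypergraphs with few edges. Here the only assumptions are that the hypergraph is covering and that its edges are not too large. Let $N(k)$ be the least integer such that every covering $[k]$-graph on at least $N(k)$ vertices is Berge-pancyclic.

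The known upper bounds on $N(k)$ come from rainbow cycles. If each pair is coloured by an edge containing it, then no colour appears more than $\binom k2$ times, and every rainbow cycle is a Berge cycle. Albert, Frieze and Reed \cite{AFR} found a rainbow Hamilton cycle in $K_n$ when no colour appears more than $cn$ times, for a small $c>0$. Frieze and Krivelevich \cite{FK} obtained rainbow cycles of all lengths under a condition of the same form, so $N(k)=O(k^2)$. The results of Kim, K\"uhn, Kupavskii and Osthus \cite{KKKO} on locally bounded colourings give a Hamiltonian Berge cycle when $n\ge(1+o(1))k^2$, which is the best bound that we know of. It does not reach $n=k^2-k+1$, where $\cH$ may be a projective plane and a Hamiltonian Berge cycle must use every edge. For general colourings with so few colours, even a rainbow Hamilton path need not exist \cite{MM}.

Two exact results are known. Lazebnik, Mellinger and Vega \cite{LMV} proved that every finite projective plane is Berge-pancyclic. Lu and Wang \cite{LW-cycles} showed that $N(3)=6$, and proposed the following for larger uniformities.

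\begin{conjecture}[\cite{LW-cycles}]\label{conj}
For $k\ge4$, a covering $k$-graph with $n$ vertices and $m\ge3$ edges has a Berge cycle of length $s$ whenever $3\le s\le\min(m,n)$.
\end{conjecture}

In this paper, we show that the conjecture is false, and we locate the number of vertices from which it becomes true. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that every covering hypergraph on $n\ge n_0$ vertices in which $|e|(|e|-1)\le n-1$ for all edges $e$ is Berge-pancyclic.
\end{theorem}

\begin{remark}\label{rem:sharp}
Let $q$ be a prime power and $n=q^2+q+2$. Theorem \ref{thm:main} permits edges of size $q+1$. Take a projective plane of order $q$, and add one new vertex to all lines through a fixed point. The result is a covering $[q+2]$-graph with $n$ vertices and only $n-1$ edges, so it has no Hamiltonian Berge cycle. Thus the bound on the edge size is best possible for these $n$.
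\end{remark}

Theorem \ref{thm:main}, Remark \ref{rem:sharp} and the bound of Baker, Harman and Pintz \cite{BHP} on gaps between primes give the following estimate.

\begin{corollary}\label{cor:N}
For sufficiently large $k$, we have $N(k)\le k^2-k+1$. If $k-2$ is a prime power, then $N(k)\ge k^2-3k+5$. In general, $N(k)=k^2-O(k^{1.525})$.
\end{corollary}

So for large $k$, Conjecture \ref{conj} holds whenever $n\ge k^2-k+1$. The hypergraph in Remark \ref{rem:sharp} has too few edges to contradict the conjecture, but the next theorem shows that many edges do not help much.

\begin{theorem}\label{thm:counter}
In each of the following cases, there is a covering $k$-graph with $n$ vertices and at least $n$ edges that has no Hamiltonian Berge cycle.
\begin{enumerate}[(1)]
\item $k\ge5$ and $n=2k-2$.
\item $k-5\ge7$ is a prime power and $n=k^2-7k+13$.
\end{enumerate}
In particular, Conjecture \ref{conj} is false for every $k\ge5$.
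\end{theorem}

By Fisher's inequality, a Steiner system $S(2,k,n)$ with $k<n$ has $n\ge k^2-k+1$. Hence Theorem \ref{thm:main} extends the theorem of \cite{LMV}, for large $n$, to all of these designs.

\begin{corollary}\label{cor:steiner}
Every Steiner system $S(2,k,n)$ with $k<n$ and $n\ge n_0$ is Berge-pancyclic.
\end{corollary}

The proof of Theorem \ref{thm:main} has two cases. If $\cH$ is not close to a projective plane, we create spare edges by reweighting the pairs, and then combine a hypergraph matching theorem with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. If $\cH$ is close to a plane, there may be no spare edge at all. We then account exactly for the exceptional vertices and edges, and apply P\'osa rotations \cite{Posa} in the incidence graph. The two ends of a path are rotated independently inside unbroken intervals, an idea taken from Krivelevich and Sudakov \cite{KS}.

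Our $n_0$ is very large, and we leave the following questions open.

\begin{question}
Is $N(k)\le k^2-3k+5$ for all sufficiently large $k$?
\end{question}

\begin{question}
Does Theorem \ref{thm:main} hold for all $n\ge3$? Is Conjecture \ref{conj} true for $k=4$?
\end{question}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Loads and matching lemmas}

Throughout this section, $n$ is sufficiently large and $\cH=(V,E)$ satisfies the assumptions of Theorem \ref{thm:main}. Repeated edges are allowed. Let $k$ be the largest integer with $k(k-1)\le n-1$, so that $|k-\sqrt n|\le1$. Set
\[
\lambda=\ln n,\qquad \eta=\lambda^{-10},\qquad p=\eta^4 .
\]

For each pair $uv$, fix an edge $c(uv)$ containing it, called its \emph{colour}. Discard the edges that are the colour of no pair. As in the edge-minimal reduction of \cite{LW-Turan}, at most $\binom n2$ edges remain, and this permits union bounds over $E$. We refer to the remaining edges as colours. In a Berge cycle, a colour may be used for any pair that it contains, and not only for the pairs assigned to it.

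The \emph{load} of a set of pairs is $2/(n-1)$ times its size. The pairs at one vertex have load $2$, and at most $k$ of them have any given colour. Write $\ell(e)$ for the load of the pairs of colour $e$. Then
\begin{equation}\label{eq:load}
\ell(e)\le1\quad\text{for all }e\in E,\qquad\text{and}\qquad \sum_{e\in E}\ell(e)=n .
\end{equation}
Call $e$ \emph{full} if $\ell(e)\ge1-\eta$, and let $\Lambda$ be the total load of the colours that are not full.

Besides Chernoff bounds, we use McDiarmid's inequality \cite{McD}: if $Z$ is determined by independent trials, the $i$th of which affects $Z$ by at most $b_i$, then $\Pr(|Z-\mathrm{E}Z|>x)\le2\exp(-2x^2/\sum b_i^2)$. We always bound $\sum b_i^2$ by $(\max b_i)\sum b_i$. All our union bounds are over polynomially many events.

We also need two results on matchings. Suppose that each of finitely many \emph{demands} has a nonempty list of \emph{options}, and that each option is a set of at most $r$ \emph{resources}. The \emph{congestion} of a resource is the sum, over all demands, of the proportion of the options of that demand which contain the resource.

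\begin{lemma}\label{lem:haxell}
If every resource has congestion at most $1/(2r)$, then the demands can be given pairwise disjoint options.
\end{lemma}
\begin{proof}
Haxell's theorem \cite{Haxell} gives such a choice provided that, for every nonempty set $S$ of demands, no set of at most $(2r-1)(|S|-1)$ resources meets all options of the demands in $S$. A set that meets all these options has total congestion at least $|S|$, so it has at least $2r|S|$ elements.
\end{proof}

The next statement is the theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ} for $r=3$, $\delta=1/4$ and indicator weight functions.

\begin{theorem}[\cite{EGJ}]\label{thm:EGJ}
Let $\Delta$ be sufficiently large. Let $\cK$ be a $3$-graph with at most $\Delta^{10}$ edges, maximum degree at most $\Delta$ and maximum codegree at most $\Delta^{3/4}$. Suppose that at most $\Delta^{10}$ sets $F\subseteq E(\cK)$ are given, each of size at least $\Delta^{5/4}$. Then $\cK$ has a matching that contains at least $(1-\Delta^{-1/1800})|F|/\Delta$ edges of each given set $F$.
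\end{theorem}

\subsection{Hypergraphs far from a plane}

\begin{lemma}\label{lem:far}
If $\Lambda\ge\eta n$ and $(1-p)n\le s\le n$, then $\cH$ has a Berge cycle of length $s$.
\end{lemma}

We first build a short cycle into which paths can be inserted. Let $t=\lceil p^4n\rceil$.

\begin{claim}\label{cl:absorb}
There are disjoint sets $Y_1,Y_2,Y_3$ of \emph{reserved} colours, a Berge cycle $C$ of length at most $4t$ with colours in $Y_1\cup Y_3$, and a set $\cA$ of disjoint ordered pairs of consecutive vertices of $C$, such that:
\begin{enumerate}[(a)]
\item every vertex lies in at most $4pn$ pairs with a reserved colour;
\item every edge contains at most $4kt/n$ vertices of the pairs in $\cA$;
\item for all $a,b\in V$, possibly equal, there are at least $p^3t/5$ pairs $(u,u')\in\cA$ for which $c(au)$ and $c(u'b)$ are distinct members of $Y_2$.
\end{enumerate}
\end{claim}
\begin{proof}
Independently for each colour, put it in $Y_i$ with probability $p$ for $i=1,2,3$, and leave it unreserved otherwise. Call $(u,u')$ an \emph{$(i,j)$-link} for $(a,b)$ if $u,u'$ are distinct vertices outside $\{a,b\}$, and the colours $c(au)$, $c(uu')$, $c(u'b)$ are distinct and lie in $Y_i$, $Y_j$, $Y_i$ respectively.

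The three colours are distinct for all but $O(kn)$ choices of $(u,u')$. One colour affects the number of links by at most $3kn$, and these effects sum to at most $3n^2$. By McDiarmid's inequality, with high probability every $(a,b)$ has at least $p^3n^2/2$ links of each type. The same inequality gives (a). Fix such an outcome.

Next, sample $t$ ordered pairs of distinct vertices uniformly and independently. By Chernoff bounds, with high probability every $(a,b)$ has at least $p^3t/4$ sampled $(2,3)$-links, and every edge contains at most $4kt/n$ sampled vertices. Two samples share a vertex with probability at most $4/n$. By \eqref{eq:load}, they share a colour with probability $\sum_e(\ell(e)/n)^2\le1/n$. So with probability at least $1/2$, there are at most $6p^4t$ such collisions. Delete the samples involved in a collision, and those whose colour is not in $Y_3$. The remaining samples form a set $\cA=\{(u_i,u_i')\}$ satisfying (b) and (c).

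Order $\cA$ cyclically. We wish to join each $u_i'$ to $u_{i+1}$ by a $(1,1)$-link that avoids the vertices of $\cA$. Each of these demands has at least $p^3n^2/2-4tn\ge p^3n^2/4$ options, and an option consists of two vertices and three colours. Summing over all demands, a vertex occurs in at most $2tn$ options. By (b), a colour occurs in at most $(4kt/n)kn+tn=O(tn)$ options. All congestions are therefore $O(p)$, and Lemma \ref{lem:haxell} gives the cycle $C$.
\end{proof}

Let $V'$ be any set of $s-|V(C)|$ vertices outside $C$, so that $|V\setminus V'|\le2pn$. An \emph{arc} is a triple $(u,v,e)$ in which $e$ is an unreserved colour and $u,v$ are distinct vertices of $e\cap V'$. We call $u$ its tail and $v$ its head. The assumption on $\Lambda$ is used only in the next claim, where it pays for the reserved colours.

\begin{claim}\label{cl:frac}
The arcs can be given weights $w\in[0,5/n]$ such that:
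\begin{enumerate}[(a)]
\item for each vertex of $V'$, the total weight of the arcs with that tail, and also of the arcs with that head, lies in $[1-3/\sqrt n,\,1]$;
\item the arcs of each colour have total weight at most $1$;
\item the arcs with two prescribed entries have total weight at most $6/\sqrt n$.
\end{enumerate}
\end{claim}
\begin{proof}
Call a pair \emph{available} if it lies in $V'$ and its colour is unreserved. Each vertex of $V'$ lies in at most $6pn$ unavailable pairs, and there are at most $4pn^2$ unavailable pairs in all. Call a colour \emph{crowded} if its available pairs have load at least $1-\eta$. Call an available pair \emph{loose} if its colour is not crowded. Crowded colours are full, so there are at least $\Lambda(n-1)/2-4pn^2\ge0.4\eta n^2$ loose pairs.

Give each available pair the weight $2/(n-1)$. The total at $v\in V'$ is then $2-d_v$, where $0\le d_v\le13p$. For each $v$ we perform one of two operations.
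\begin{description}
\item[Case A:] $v$ lies in at least $\eta n/10$ loose pairs. Then there are at least $\eta^2n^2/300$ available pairs $ab$ such that $va$ and $vb$ are loose. For each of them, add $\mu_v$ to $va$ and to $vb$, and subtract $\mu_v$ from $ab$.
\item[Case B:] $v$ lies in fewer than $\eta n/10$ loose pairs. Then there are at least
\[
0.4\eta n^2-(\eta n/10+6pn+1)n\ge\eta n^2/4
\]
loose pairs $ab$ such that $va$ and $vb$ are available and have crowded colours. For each of them, add $\mu_v$ to $ab$.
\end{description}
In both cases, $\mu_v$ is $d_v$ divided by twice the number of pairs $ab$. Thus $\mu_v=O(\eta^2/n^2)$. Each pair is affected $O(n)$ times, so its weight changes by a factor $1+O(\eta^2)$. Only loose pairs can gain weight. Hence every colour has total weight at most $1$, and every crowded colour has total weight at least $1/2$.

For a crowded colour $e$ and a vertex $u\in e\cap V'$, let $y(u,e)$ be the total weight of the pairs of colour $e$ at $u$. We now complete the operation in Case B. For each $v$ and $ab$ as in that case, move $\mu_v$ from $y(a,c(va))$ to $y(v,c(va))$, and move $\mu_v$ from $y(b,c(vb))$ to $y(v,c(vb))$. The amount moved along any one pair is $O(\eta^2/n)$, which is less than the weight of that pair. So afterwards $0\le y(u,e)\le3/\sqrt n$, and the sum $y_e=\sum_uy(u,e)\in[1,2]$ is unchanged. The completed operation for $v$ adds $d_v$ at $v$ and has no net effect at other vertices. Therefore, at every $u\in V'$, the weights of the loose pairs and the numbers $y(u,e)$ sum to exactly $2$.

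For each loose pair $uv$, give both $(u,v,c(uv))$ and $(v,u,c(uv))$ half of its weight. For each crowded $e$, set
\[
w(u,v,e)=\frac{y(u,e)\,y(v,e)}{2y_e}.
\]
Give all other arcs weight $0$. Then $w\le5/n$. For crowded $e$, the arcs of colour $e$ with tail $u$ have total weight $\frac12y(u,e)(1-y(u,e)/y_e)$, and the same holds for heads. This gives (a) and (b). For (c), a prescribed tail and head carry weight at most $2/n+3/\sqrt n$, and a prescribed vertex and colour carry weight at most $5k/n$.
\end{proof}

\begin{claim}\label{cl:paths}
Let $\xi=n^{-1/2000}$. The set $V'$ can be partitioned into at most $\xi n$ Berge paths, possibly single vertices, which together use distinct unreserved colours, so that every edge contains at most $\xi k$ ends of these paths.
\end{claim}
\begin{proof}
Let $\cS$ consist of $V'$ together with, for each edge $e$, a $k$-subset of $V'$ containing $e\cap V'$. Let $T=\lceil n^{0.01}\rceil$, and give each vertex of $V'$ an independent uniformly random level in $[T]$. An arc is \emph{forward} if the level of its head is one more than that of its tail. By Claim \ref{cl:frac}, McDiarmid's inequality and a Chernoff bound, we can choose the levels so that the following hold.
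\begin{itemize}
\item For each vertex below level $T$, the forward arcs with that tail have weight $1/T+O(n^{-0.2})$. The same holds for heads above level $1$.
\item The forward arcs of each colour have weight at most $1/T+n^{-0.2}$.
\item Each $S\in\cS$ has at most $3|S|/T$ vertices on levels $1$ and $T$.
\end{itemize}

Keep each forward arc independently with probability $nw/5$. The kept arcs form a $3$-graph $\cK$ whose vertices are a tail copy of $V'$, a head copy of $V'$, and the colours. Put $D=n/(5T)$ and $\Delta=(1+n^{-0.1})D$. By Chernoff bounds, we may assume that all degrees of $\cK$ are at most $\Delta$ and all codegrees are at most $n^{0.6}$. We may also assume that tail copies below level $T$ and head copies above level $1$ have degree at least $(1-n^{-0.1})D$.

Apply Theorem \ref{thm:EGJ}, prescribing for each $S\in\cS$ the set of kept arcs with tail in $S$ and the set of kept arcs with head in $S$. In the resulting matching, the number of tails in $S$, and also the number of heads in $S$, is at least
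\[
(1-\Delta^{-1/1800})(1-3/T)(1-2n^{-0.1})|S|\ge(1-\xi/2)|S|.
\]
Levels increase along the arcs, so the matching forms disjoint Berge paths. Regard each uncovered vertex as a path. Every end fails to be a tail or fails to be a head, so each $S\in\cS$ contains at most $\xi|S|$ ends.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:far}]
Treat each path from Claim \ref{cl:paths} as a demand. If its ends are $a$ and $b$, its options are the triples $\{(u,u'),c(au),c(u'b)\}$ supplied by Claim \ref{cl:absorb}(c). A member of $\cA$ has congestion at most $5\xi n/(p^3t)=o(1)$. By Claims \ref{cl:absorb}(b) and \ref{cl:paths}, a colour has congestion at most
\[
\frac{2\xi k\cdot4kt/n}{p^3t/5}=o(1).
\]
Choose disjoint options by Lemma \ref{lem:haxell}, and insert each path between its vertices $u$ and $u'$ on $C$. This gives a Berge cycle of length $|V(C)|+|V'|=s$.
\end{proof}

\subsection{Hypergraphs close to a plane}

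\begin{lemma}\label{lem:near}
If $\Lambda<\eta n$ and $(1-p)n\le s\le n$, then $\cH$ has a Berge cycle of length $s$.
\end{lemma}

Assume that $\Lambda<\eta n$. By \eqref{eq:load}, there are $(1+O(\eta))n$ full colours, and each has $(1+O(\eta))\sqrt n$ vertices. For $S\subseteq V$ and a set $F$ of full colours, let $i(S,F)=\sum_{e\in F}|e\cap S|$.

\begin{claim}\label{cl:mix}
For all such $S$ and $F$,
\begin{align}
i(S,F)&\le|S|\sqrt{|F|}+\sqrt{2\eta n}\,|F|,\label{eq:small}\\
i(S,F)&=|S||F|/\sqrt n+O(\lambda^{-5}n^{3/2}).\label{eq:mix}
\end{align}
\end{claim}
\begin{proof}
If $e$ is full, then all but at most $\eta n+k\le2\eta n$ elements of $e\times e$ are ordered pairs of colour $e$. Hence $\sum_{e\in F}|e\cap S|^2\le|S|^2+2\eta n|F|$, and the Cauchy--Schwarz inequality gives \eqref{eq:small}.

Let $f=1_S-|S|/n$. Then $|f|\le1$ and $\sum_{u\ne v}f(u)f(v)\le0$. At most $\eta n^2$ ordered pairs have a colour that is not full. Therefore
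\[
\sum_{e\text{ full}}\Big(\sum_{v\in e}f(v)\Big)^2=O(\eta n^2).
\]
By the Cauchy--Schwarz inequality, $i(S,F)=(|S|/n)\sum_{e\in F}|e|+O(\sqrt\eta\,n^{3/2})$. This gives \eqref{eq:mix}.
\end{proof}

We next isolate the exceptional vertices. Put $\tau=1/200$ and $\theta=10^{-5}$. We grow a set $B$ of \emph{hubs}, starting with $B=\emptyset$. At each moment, a pair is \emph{present} if it is disjoint from $B$. A colour is \emph{light} if its present pairs have load less than $\theta$, and \emph{heavy} otherwise. As long as some vertex $v\notin B$ lies in at least $\tau n$ present pairs with light colours, record these pairs as the \emph{list} of $v$, and add $v$ to $B$. A light colour stays light.

From now on, these terms refer to the end of the process. Let $X=V\setminus B$ and $h=|B|$. Let $m$ be the number of heavy colours, and let $\Lambda'$ be the load of the present pairs with light colours.

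\begin{claim}\label{cl:hubs}
We have $h=O(\eta n)$, $\Lambda'\le\eta n$ and $m=(1+O(\eta))n$. All but $O(\eta n)$ heavy colours are full. The pairs of any one colour in all the lists have total load less than $\theta$. Moreover,
\begin{equation}\label{eq:count}
n\le2h+\Lambda'+m .
\end{equation}
\end{claim}
\begin{proof}
For each light colour, consider its present pairs at the first moment when it was light. They have load less than $\theta$, and they include all pairs of this colour that are in a list or are present at the end. The lists are disjoint, and each has load at least $2\tau$.

The pairs meeting $B$ have load at most $2h$. A full colour must lose load at least $1/2$ to become light, so at most $4h$ full colours are light. It follows that $2\tau h+\Lambda'\le\Lambda+4\theta h$. This bounds $h$ and $\Lambda'$. At most $\Lambda/\theta$ heavy colours are not full, which gives the statements about $m$.

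Finally, split all pairs into those meeting $B$, the present pairs with light colours, and the present pairs with heavy colours. By \eqref{eq:load}, this gives \eqref{eq:count}.
\end{proof}

Independently, put each vertex of $X$ into a set $R$ with probability $1/2$, and make each colour \emph{red} with probability $1/10$ and \emph{blue} otherwise. With high probability, the following hold.
\begin{enumerate}[(R1)]
\item The list of each hub $v$ contains at least $\tau n/30$ pairs $vu$ with $u\in X\setminus R$ and a red colour.
\item Each vertex of $X$ lies in at least $0.85n$ present pairs with blue heavy colours.
\item Each heavy colour is assigned to at least $\theta n/10$ pairs inside $R$.
\item At least $n/20$ heavy colours are red, and $|X\setminus R|\ge n/3$.
\end{enumerate}
Indeed, the expectations in (R1), (R2) and (R3) are at least $(\tau n-h)/20$, $0.89n$ and $\theta(n-1)/8$. In each of these cases a single trial has effect at most $k$, and the effects sum to $O(n)$, so McDiarmid's inequality applies. Property (R4) follows from Chernoff bounds.

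The load of the pairs inside $X\setminus R$ with blue light colours is at most $\Lambda'$ and has expectation $0.225\Lambda'$. It is therefore at least $\Lambda'/10$ with probability at least $1/8$. Fix an outcome in which this and (R1)--(R4) hold.

\begin{claim}\label{cl:segments}
There are $g=h+\lceil\Lambda'\rceil$ vertex-disjoint Berge paths, called \emph{segments}, which use distinct light colours and have their ends in $X\setminus R$. Of these, $\lceil\Lambda'\rceil$ have length $1$, and the other $h$ have length $2$ with a hub in the middle.
\end{claim}
\begin{proof}
Greedily choose disjoint pairs inside $X\setminus R$ with distinct blue light colours. Since the process has ended, each vertex of $X$ lies in fewer than $\tau n$ present pairs with light colours. So one choice excludes pairs of load at most $5\tau+\theta<1/10$, and we can choose $\lceil\Lambda'\rceil$ pairs.

Now give each hub $v$ two demands. Their options are the sets $\{u,c(vu)\}$, where $vu$ is as in (R1) and $u$ is in none of the chosen pairs. Each demand has at least $\tau n/40$ options. A vertex has congestion $O(h/n)=o(1)$. By Claim \ref{cl:hubs}, a colour has congestion at most $2(\theta n/2)/(\tau n/40)<1/4$. Lemma \ref{lem:haxell} gives the remaining segments, whose colours are red.
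\end{proof}

Obtain $X^*$ from $X$ by deleting $n-s$ vertices that lie neither in $R$ nor in a segment. Thus $|X^*|=s-h$. By \eqref{eq:count} and Claim \ref{cl:hubs},
\[
0\le m-(s-h-g)=O(\eta n).
\]
So by (R4), there is a set $Y^*$ of exactly $s-h-g$ heavy colours that contains all the blue heavy colours.

Define a balanced bipartite graph $\Gamma$ as follows. One part is $X^*$, and the other consists of $Y^*$ and one new node for each segment. Join $v\in X^*$ to $e\in Y^*$ when $v\in e$. Join each new node to the two ends of its segment, and call these edges \emph{forced}. A Hamilton cycle of $\Gamma$ gives a Berge cycle of length $s$ in $\cH$, so it suffices to find one.

The forced edges form disjoint paths of length $2$. Hence the complete bipartite graph on the two parts has a Hamilton cycle containing all of them. Choose such a cycle with as few edges outside $\Gamma$ as possible, and suppose for contradiction that it has one. Deleting that edge leaves a Hamilton path $Q$ with one end in $X^*$ and the other in $Y^*$.

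We use the following rotations. Let $P$ be a Hamilton path. Call a vertex \emph{intact} if it is an interior vertex of both $P$ and $Q$, has the same two neighbours on both, and is not next to an end of $P$. Let $v$ be an end of $P$. A \emph{pivot} for $v$ is an intact $\Gamma$-neighbour $u$ of $v$ that is incident with no forced edge. To \emph{rotate}, add $vu$ and delete the edge of $P$ that leaves $u$ in the direction of $v$.

A rotation keeps the other end and all forced edges, and adds no edge outside $\Gamma$. The new end is a neighbour of $u$ on $Q$, and it lies in the same one of $X^*$, $Y^*$ as $v$. After $j$ rotations starting from $Q$, all but at most $3j+4$ vertices are intact. Also, if a collection of ends, each with its own path, has a set $Z$ of pivots in total, then one more rotation produces at least $|Z|/2$ distinct ends.

Call a vertex of $\Gamma$ \emph{regular} if it is a full colour in $Y^*$, or a vertex of $X^*$ incident with no forced edge. All but $O(\eta n)$ vertices are regular. Divide $Q$ into $\lceil10\lambda\rceil$ intervals whose sizes differ by at most one. Each interval has at least $n/(11\lambda)$ vertices in each part.

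\begin{claim}\label{cl:core}
For each interval $I$, there is a set $W_I$, consisting of all but at most $n/\lambda^2$ regular vertices, with the following property. Every vertex of $W_I$ has at least $\sqrt n/(50\lambda)$ regular $\Gamma$-neighbours in $I$ that have two neighbours on $Q$, both in $W_I$.
\end{claim}
\begin{proof}
Start with all regular vertices, and remove one at a time any vertex that violates the property. Suppose that more than $n/\lambda^2$ vertices are removed, and consider the first moment when this has happened. Some part contains a set $U$ of at least $n/(2\lambda^2)$ removed vertices. In the other part, let $J$ be the set of regular vertices of $I$ that have two neighbours on $Q$, both regular and not yet removed. Then $|J|\ge n/(12\lambda)$.

Each vertex of $U$ has fewer than $\sqrt n/(50\lambda)$ neighbours in $J$. However, by \eqref{eq:mix}, the number of edges between $U$ and $J$ is at least
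\[\frac{|U|\sqrt n}{12\lambda}-O(\lambda^{-5}n^{3/2})>\frac{|U|\sqrt n}{50\lambda},
\]
a contradiction.
\end{proof}

The set $W=\bigcap_IW_I$ contains all but $O(n/\lambda)$ vertices of $\Gamma$.

\begin{claim}\label{cl:reach}
Using at most $6\lambda$ rotations, we can turn $Q$ into a path $P$ with both ends in $W$.
\end{claim}
\begin{proof}
First rotate the end in $X^*$. Let $A$ be the set of ends reachable by $j\le3\lambda$ rotations, fix one path for each, and suppose that $|A|\le n/100$. By (R2), each $v\in A$ lies in at least
\[
0.85n-|A|-O(\lambda k)\ge0.8n
\]
pairs $vu$ such that $u\notin A$ and $c(vu)$ is a pivot for $v$. One colour contains at most $k^2/4\le0.26n$ pairs with exactly one vertex in $A$. So there are at least $3|A|$ pivots, and the next rotation gives at least $1.5|A|$ ends. Within $3\lambda$ rotations we obtain more than $n/100$ ends, and one of them is in $W$.

Keep this end fixed and rotate the other one. Let $A\subseteq Y^*$ be the set of ends reachable by $j\le3\lambda$ further rotations, and suppose that $|A|\le\theta n/100$. By (R3), each $e\in A$ is the colour of at least $\theta n/10-O(\lambda k)\ge\theta n/12$ pairs of its pivots. So the set $Z$ of all pivots satisfies $\binom{|Z|}2\ge\theta n|A|/12$, which gives $|Z|\ge4|A|$. The number of ends thus doubles until it exceeds $\theta n/100$, and then one of them is in $W$.
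\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:near}]
Let $x\in X^*$ and $y\in Y^*$ be the ends of $P$. Each rotation deleted one edge, so at least two intervals $I_1,I_2$ are still subpaths of $P$. Name them so that $I_1$ is nearer to $x$.

Rotate the end $x$ using only pivots in $I_1$ of the kind given by Claim \ref{cl:core}. All the resulting ends lie in $W_{I_1}$. Rotate $y$ in the same way, using $I_2$. Put $\gamma=1/(60\lambda)$. After $O(\lambda)$ rotations, every end still has at least $\gamma\sqrt n$ such pivots.

Let $A$ be the current set of ends on one side, with $|A|\le\gamma^2n/64$, and let $Z$ be the set of their pivots. All these vertices are regular, so \eqref{eq:small} applies. If $A\subseteq X^*$, it gives
\[
\gamma\sqrt n\,|A|\le|A|\sqrt{|Z|}+\sqrt{2\eta n}\,|Z|.
\]
Hence $|Z|\ge\gamma^2n/4$ or $|Z|\ge\gamma|A|/(2\sqrt{2\eta})$. If $A\subseteq Y^*$, it gives
\[
\gamma\sqrt n\,|A|\le|Z|\sqrt{|A|}+\sqrt{2\eta n}\,|A|,
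\]
and hence $|Z|\ge\gamma\sqrt{n|A|}/2$. In every case $|Z|\ge4|A|$, so the number of ends doubles. Within $2\lambda$ rotations on each side, we obtain sets of ends $A_1\subseteq X^*$ and $A_2\subseteq Y^*$, each of size at least $\gamma^2n/64$.

The rotations of $x$ rearrange only the part of $P$ from $x$ to the last vertex of $I_1$, and leave that vertex in place. The rotations of $y$ act in the same way on a disjoint final part of $P$. So any end in $A_1$ and any end in $A_2$ can be realized by the same path. By \eqref{eq:mix},
\[
i(A_1,A_2)\ge(\gamma^2/64)^2n^{3/2}-O(\lambda^{-5}n^{3/2})>0 .
\]
Thus one of these paths is closed by an edge of $\Gamma$. The resulting Hamilton cycle contains all forced edges and has fewer edges outside $\Gamma$ than the cycle we chose. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemmas \ref{lem:far} and \ref{lem:near} give all lengths $s\ge(1-p)n$. In particular, every sufficiently large hypergraph satisfying our assumptions has a Hamiltonian Berge cycle. For a smaller $s\ge3$, let $S$ be a uniformly random $s$-subset of $V$.

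\begin{description}
\item[Case 1:] $n^{0.1}\le s<(1-p)n$. For each edge $e$, the size of $e\cap S$ is hypergeometric with mean at most $ks/n\le(1-p/2)\sqrt s+1$. By a Chernoff bound, it exceeds $\sqrt s$ with probability $\exp(-\Omega(p^2\sqrt s))$. So for some $S$, we have $|e\cap S|\le\sqrt s$ for all edges $e$. The sets $e\cap S$, with repetitions kept, form a covering hypergraph on $S$ that satisfies our assumptions. Its Hamiltonian Berge cycle gives a Berge cycle of length $s$ in $\cH$.

\item[Case 2:] $s<n^{0.1}$. The expected number of triples of distinct vertices $u,v,z\in S$ with $z\in c(uv)$ is at most $n^2k(s/n)^3=o(1)$. If there is no such triple, then the pairs in $S$ have distinct colours. Any cyclic ordering of $S$ then gives a Berge cycle.
\end{description}
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:counter}}

Both constructions use the same observation. If $Z$ is a nonempty proper subset of the vertices, then at least $|Z|+1$ consecutive pairs of a Hamiltonian Berge cycle meet $Z$. So no such cycle exists if at most $|Z|$ edges meet $Z$.

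For (1), take disjoint sets $A,B,Z$ with $|A|=|B|=k-2$ and $|Z|=2$. Let the edges be $A\cup Z$, $B\cup Z$ and all $k$-subsets of $A\cup B$. Since $k\ge5$, we have $|A\cup B|>k$. Hence the hypergraph is covering, and it has $2+\binom{2k-4}{k}\ge2k-2=n$ edges. Only two edges meet $Z$.

For (2), let $q=k-5$ and take a conic in the projective plane over $\mathbb F_q$. It has $q+1$ points, at most two of them on any line. Replace each point of the conic by three copies. This gives a covering hypergraph with at most $q^2+q+1$ edges, each of size at most $q+5=k$, on
\[
n=q^2+3q+3=k^2-7k+13
\]
vertices. Enlarge each edge arbitrarily to size $k$. Then choose any set $U$ of $k+3$ vertices, and add all its $k$-subsets as edges. There are now at least $\binom{q+8}{3}\ge n$ edges. The complement $Z$ of $U$ meets at most $q^2+q+1$ edges, while $|Z|=q^2+2q-5\ge q^2+q+1$. \qed

\end{document}
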